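# Non-meagre P-filters from the Raisonnier Filter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Just, Mathias, Prikry and Simon asked in 1990 whether ZFC proves that there is a non-meagre P-filter, and gave three sufficient conditions. We show that the Raisonnier filter of an uncountable set of size less than $\mathfrak b$ is a P-filter. It follows that a non-meagre P-filter exists if $\mathfrak p>\aleph_1$, or if there is an uncountable null-additive set or $\gamma$-set, whatever the cardinal arithmetic. We also settle the problem for filters with at most $\mathfrak d$ generators, the kind that the classical constructions produce. The non-existence of such a non-meagre P-filter is equiconsistent with the existence of an uncountable regular $\kappa$ with $\mathrm{cof}([\kappa]^\omega)>\kappa$. The unrestricted problem is not settled here, but it is reduced to the case $\mathfrak p=\aleph_1$.

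## 1. Introduction

A *P-filter* is a filter on $\omega$ containing a pseudo-intersection of each of its countable subfamilies. An ultrafilter with this property is a *P-point*, and Shelah showed that there may be no P-points [21]. Every non-principal ultrafilter is a non-meagre subset of the Cantor space, so one may ask whether ZFC at least provides a *non-meagre* P-filter. This problem comes from Just, Mathias, Prikry and Simon [10]; see [14] for a recent discussion and [11] for many equivalent formulations.

In [10] such a filter is constructed from each of the assumptions
$$\mathfrak t=\mathfrak b,\qquad \mathfrak b<\mathfrak d,\qquad \mathrm{cof}([\mathfrak d]^\omega)=\mathfrak d .$$
The first two give a filter generated by a decreasing chain. The third allows a recursion of length $\mathfrak d$ which attends to each countable set of generators in turn. When all three fail, that recursion has too many countable sets to attend to.

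Our approach uses no recursion. Raisonnier [15] attached to each uncountable $X\subseteq 2^\omega$ a filter $\mathcal F_X$, which records the levels at which the pieces of a countable cover of $X$ split. Dialiatsis and Khomskii [6] recently showed that classical smallness properties of $X$ correspond to largeness properties of $\mathcal F_X$. In particular, $\mathcal F_X$ is rapid exactly when $X$ is null-additive. We extend this correspondence to the P-filter property and argue as follows:

1. If $\mathfrak b=\aleph_1$, then $\mathfrak t=\mathfrak b$ and [10] applies. So assume $\mathfrak b>\aleph_1$, and fix $X$ of size $\aleph_1$.
2. Countably many members of $\mathcal F_X$ are witnessed by countably many covers of $X$ by disjoint compact sets.
3. Each $x\in X$ determines a function listing the pieces that contain it. One function dominates all of these.
4. By compactness, this bound merges the covers into one. Hence $\mathcal F_X$ is a P-filter.
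5. A smallness assumption on $X$ alone makes $\mathcal F_X$ non-meagre.

**Theorem A.** *There is a non-meagre P-filter if $\mathcal F_X$ is non-meagre for some uncountable $X\subseteq 2^\omega$. In particular, there is one if $\mathfrak p>\aleph_1$, if $\mathrm{add}(\mathcal N)>\aleph_1$, or if there is an uncountable null-additive set or $\gamma$-set.*

All three constructions of [10] yield a filter of character at most $\mathfrak d$. Our second result shows that ZFC cannot prove this conclusion, assuming the consistency of large cardinals.

**Theorem B.** *The following are equiconsistent over ZFC:*

1. *every P-filter of character at most $\mathfrak d$ is meagre;*
2. *$\mathrm{cof}([\kappa]^\omega)>\kappa$ for some uncountable regular $\kappa$.*

*Moreover, the model for (1) can be made to satisfy $\mathfrak p=\aleph_2$.*

In that model all three hypotheses of [10] fail, while the hypothesis of Theorem A holds. These results fall short of a full solution. We do not know whether ZFC gives a non-meagre P-filter when no bound is placed on its character.

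The closest precedent we know for Theorem A is due to Todorcevic. Under $\mathsf{MA}_{\aleph_1}$, the splitting levels of a coherent Aronszajn tree define an ultrafilter on $\omega_1$ [20], from which he also obtained a selective ultrafilter on $\omega$. Our hypotheses are much weaker, and so is our conclusion. That $\mathsf{MA}(\sigma\text{-centered})$ makes Raisonnier filters non-meagre is known [1, Theorem 4.6.16], so the new point in Theorem A is the P-filter property. Theorem B rests on a preservation argument of Baumgartner and Dordal [2].

Section 2 fixes notation and reviews the classical constructions. Section 3 proves that small sets generate P-filters, and Section 4 proves Theorem A. Section 5 treats rapid P-filters. Theorem B is proved in Section 6. We draw some consequences in Section 7 and close with questions in Section 8.

## 2. Definitions and Basic Context

Subsets of $\omega$ are identified with elements of $2^\omega$, and $\subseteq^*$ and $\le^*$ denote inclusion and domination with finitely many exceptions. All filters are proper filters on $\omega$ containing the cofinite sets. The *character* of a filter is the least size of a base for it. For the cardinals $\mathfrak p\le\mathfrak t\le\mathfrak b\le\mathfrak d$ and $\mathrm{add}(\mathcal N)\le\mathfrak b$, see [4].

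We write $\mathrm{cof}([\kappa]^\omega)$ for the least size of a family of countable subsets of $\kappa$ such that every countable subset of $\kappa$ is contained in one of them. Recall that $\mathrm{cof}([\aleph_n]^\omega)=\aleph_n$ for $1\le n<\omega$.

As in [6], a *partitioning real* is a strictly increasing $d\in\omega^\omega$ with $d(0)=0$, and $I^d_n=[d(n),d(n+1))$.

**Theorem 2.1** (Talagrand [19]). *For a filter $\mathcal F$ the following are equivalent:*

1. *$\mathcal F$ is non-meagre;*
2. *the increasing enumerations of the members of $\mathcal F$ form an unbounded family;*
3. *for every $f\in\omega^\omega$, some $a\in\mathcal F$ is disjoint from $[m,f(m)]$ for infinitely many $m$;*
4. *for every partitioning real $d$, some $a\in\mathcal F$ is disjoint from $I^d_n$ for infinitely many $n$.*

A filter is *rapid* if the enumerations of its members form a dominating family. Rapid filters are non-meagre, and they are not Lebesgue measurable [19].

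**Definition 2.2** (Raisonnier [15]). For distinct $x,y\in2^\omega$, let $h(x,y)$ be the least $n$ with $x(n)\ne y(n)$. For $Y\subseteq 2^\omega$, let $H(Y)=\{h(x,y): x,y\in Y,\ x\ne y\}$. Given $X\subseteq2^\omega$, put $a\in\mathcal F_X$ if $X$ can be covered by countably many sets $Y$ with $H(Y)\subseteq a$.

If $X$ is uncountable, then $\mathcal F_X$ is a filter. Indeed, two covers have a common refinement, and some piece of any countable cover has two points. If $X'\subseteq X$, then $\mathcal F_X\subseteq\mathcal F_{X'}$.

A set $X$ is *null-additive* if $X+N$ is null for every null $N\subseteq 2^\omega$.

**Theorem 2.3** (Dialiatsis and Khomskii [6, Section 5]). *An uncountable $X\subseteq 2^\omega$ is null-additive if and only if $\mathcal F_X$ is rapid.*

We need the theorem of [10] together with a bound on the character, so we recall its proof.

**Theorem 2.4** (Just, Mathias, Prikry and Simon [10]). *If $\mathfrak t=\mathfrak b$, or $\mathfrak b<\mathfrak d$, or $\mathrm{cof}([\mathfrak d]^\omega)=\mathfrak d$, then there is a non-meagre P-filter of character at most $\mathfrak d$.*

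*Proof.* Fix an unbounded, $\le^*$-increasing sequence $\langle f_\alpha:\alpha<\mathfrak b\rangle$ of increasing functions. If $\mathfrak b=\mathfrak d$, choose it to be dominating. Note that a $\subseteq^*$-decreasing $\mathfrak b$-sequence of infinite sets generates a P-filter.

If $\mathfrak t=\mathfrak b$, build such a sequence so that the enumeration of its $\alpha$-th term dominates $f_\alpha$.

If $\mathfrak b<\mathfrak d$, take an increasing $g$ dominated by no $f_\alpha$, and let $A_\alpha=\{m:f_\alpha(m)\le g(m)\}$. These sets are infinite and $\subseteq^*$-decreasing. If, for some $d$, each of them met almost every $I^d_n$, then $n\mapsto g(d(n+1))$ would dominate every $f_\alpha$. So they generate a non-meagre filter.

In the remaining case $\mathfrak b=\mathfrak d=\mathrm{cof}([\mathfrak d]^\omega)$. List a cofinal family of countable subsets of $\mathfrak d$ as $\langle S_\alpha:\alpha<\mathfrak d\rangle$, with each member repeated cofinally often. Suppose that the sets $A_\beta$, $\beta<\alpha$, generate a filter $\mathcal G$. Choose $B_0\supseteq B_1\supseteq\cdots$ in $\mathcal G$ so that each $A_\beta$ with $\beta\in S_\alpha\cap\alpha$ contains some $B_n$.

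Since $\mathcal G$ has character less than $\mathfrak b$, a single $g$ dominates all the functions $m\mapsto\min((A\cap B_m)\setminus m)$ for $A\in\mathcal G$. Take a partitioning real $d$ with $d(n+1)$ greater than both $g(d(n))$ and $f_\alpha(d(n))$, and put
$$A_\alpha=\bigcup_{n\text{ even}}(B_n\cap I^d_n).$$
This set has infinite intersection with every member of $\mathcal G$ and is almost contained in every $B_n$. It also misses $[m,f_\alpha(m)]$ for infinitely many $m$. The sets $A_\alpha$ therefore generate the required filter. ∎

## 3. The Raisonnier filter generated by small sets

The covers in Definition 2.2 are arbitrary. We first put them in a form to which compactness applies.

**Lemma 3.1.** *If $a\in\mathcal F_X$, then there are pairwise disjoint compact sets $K_i$, $i<\omega$, possibly empty, which cover $X$ and satisfy $H(K_i)\subseteq a$.*

*Proof.* Let $\{Y_j:j<\omega\}$ witness that $a\in\mathcal F_X$. The value $h(x,y)$ depends only on finite initial segments of $x$ and $y$, so $H(\overline{Y_j})=H(Y_j)$. We may thus assume that each $Y_j$ is closed.

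The open set $2^\omega\setminus\bigcup_{l<j}Y_l$ is a disjoint union of countably many clopen sets $C_{j,r}$. The sets $Y_j\cap C_{j,r}$ are as required. ∎

Finitely many disjoint compact sets can be told apart at a finite level. Beyond that level, their union splits only where one of them does. A bound on the indices of the pieces lets us apply this observation to infinitely many covers at once.

**Theorem 3.2.** *Let $X\subseteq2^\omega$ be uncountable, and suppose that every Borel image of $X$ in $\omega^\omega$ is $\le^*$-bounded. Then $\mathcal F_X$ is a P-filter. In particular, this holds whenever $\aleph_1\le|X|<\mathfrak b$.*

*Proof.* Let $a_n\in\mathcal F_X$ for $n<\omega$. We may assume that $a_0\supseteq a_1\supseteq\cdots$. For each $n$, let $\{K^n_i:i<\omega\}$ be a cover for $a_n$ as in Lemma 3.1.

For $x\in X$, let $f_x(n)$ be the unique $i$ with $x\in K^n_i$. The map $x\mapsto f_x$ is Borel on $X$, so there is $g\in\omega^\omega$ with $f_x\le^* g$ for all $x\in X$.

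The sets $K^n_0,\dots,K^n_{g(n)}$ are compact and disjoint, so the non-empty ones lie at positive distance from each other. Hence we can choose $m_0<m_1<\cdots$ such that
$$x\in K^n_i,\quad y\in K^n_j,\quad i<j\le g(n)\qquad\Longrightarrow\qquad h(x,y)<m_n. \tag{$*$}$$
Define
$$a=\bigcup_{n<\omega}\bigl(a_n\cap[m_n,m_{n+1})\bigr).$$
Since the $a_n$ decrease, $a\setminus m_n\subseteq a_n$ for every $n$. It remains to show that $a\in\mathcal F_X$.

For $k<\omega$ and $s\in2^{m_k}$, let
$$Z_{k,s}=\{x\in X: s\subseteq x\text{ and }f_x(n)\le g(n)\text{ for all }n\ge k\}.$$
These countably many sets cover $X$. Let $x,y\in Z_{k,s}$ be distinct. Both extend $s$, so $h(x,y)\in[m_n,m_{n+1})$ for some $n\ge k$. Then $f_x(n),f_y(n)\le g(n)$, and $(*)$ gives $f_x(n)=f_y(n)$. Thus $x$ and $y$ lie in the same set $K^n_i$, and so $h(x,y)\in a_n\cap[m_n,m_{n+1})$. This proves $H(Z_{k,s})\subseteq a$. ∎

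Some hypothesis on $X$ is needed, even when $X$ is compact.

**Example 3.3.** Identify $\omega$ with the tree $2^{<\omega}$, and let $X$ be the compact set of all chains. If $b$ is an antichain, then $x\cap b$ takes countably many values as $x$ ranges over $X$. Partitioning $X$ by this value shows that $\omega\setminus b\in\mathcal F_X$.

For each node $s$, choose an infinite antichain $b_s$ above $s$. If $a\subseteq^*\omega\setminus b_s$ for all $s$, then $\omega\setminus a$ contains an infinite chain $c$. Now $\mathscr P(c)\subseteq X$, and every member of $\mathcal F_{\mathscr P(c)}$ almost contains $c$ [6, Section 3]. Hence $a\notin\mathcal F_X$, and $\mathcal F_X$ is not a P-filter.

## 4. Non-meagre P-filters

Theorem 3.2 needs $\mathfrak b$ to be larger than $\aleph_1$, while Theorem 2.4 covers $\mathfrak b=\aleph_1$. Together they give a statement with no assumption on $\mathfrak b$.

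**Theorem 4.1.** *If $\mathcal F_X$ is non-meagre for some uncountable $X\subseteq2^\omega$, then there is a non-meagre P-filter.*

*Proof.* If $\mathfrak b=\aleph_1$, then $\mathfrak t=\mathfrak b$ and Theorem 2.4 applies. Otherwise take $X'\subseteq X$ of size $\aleph_1$. By Theorem 3.2, $\mathcal F_{X'}$ is a P-filter. It is non-meagre because it contains $\mathcal F_X$. ∎

To verify the hypothesis we use predictors, in the sense of Blass [3].

**Definition 4.2.** Let $d$ be a partitioning real. A set $X\subseteq2^\omega$ is *$d$-predictable* if there are an infinite $N\subseteq\omega$ and maps $\varphi_n:2^{d(n)}\to2^{I^d_n}$, for $n\in N$, such that every $x\in X$ satisfies
$$\varphi_n(x{\restriction}d(n))=x{\restriction}I^d_n$$
for all but finitely many $n\in N$.

**Lemma 4.3.** *If $X$ is uncountable and $d$-predictable for every partitioning real $d$, then $\mathcal F_X$ is non-meagre.*

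*Proof.* Fix $d$, and take $N$ and $\varphi_n$ as in Definition 4.2. For $k<\omega$ and $s\in2^{d(k)}$, let $Y_{k,s}$ consist of those $x\in X$ which extend $s$ and are predicted correctly at every $n\in N\setminus k$. These sets cover $X$.

Suppose that $x,y\in Y_{k,s}$ and $h(x,y)\in I^d_n$. Then $n\ge k$, and $x$ and $y$ agree below $d(n)$ but differ on $I^d_n$. Therefore $n\notin N$. It follows that $\omega\setminus\bigcup_{n\in N}I^d_n\in\mathcal F_X$, which verifies Theorem 2.1(4). ∎

Recall that an open cover of $X$ is an *$\omega$-cover* if every finite subset of $X$ is contained in one of its members. The set $X$ is a *$\gamma$-set* [8] if, for every sequence of open $\omega$-covers $\mathcal U_k$, there are $U_k\in\mathcal U_k$ such that each $x\in X$ lies in almost all $U_k$.

The *unbounded evasion number* $\mathfrak e_{\rm ubd}$ [5] is the least size of a subset of a product $\prod_n b(n)$ of finite sets that is not predicted by a single predictor. Here a predictor guesses $x(n)$ from $x{\restriction}n$ for all $n$ in some infinite set, and it predicts $x$ if it errs only finitely often.

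**Proposition 4.4.** *Let $X\subseteq 2^\omega$ be uncountable. Each of the following implies that $\mathcal F_X$ is non-meagre:*

1. *$|X|<\mathfrak p$;*
2. *$X$ is a $\gamma$-set;*
3. *$|X|<\mathfrak e_{\rm ubd}$;*
4. *$X$ is null-additive.*

*Proof.* Case (4) follows from Theorem 2.3. In the other cases we fix $d$ and show that $X$ is $d$-predictable. Let $D$ be the countable set of pairs $(n,\varphi)$ with $\varphi:2^{d(n)}\to2^{I^d_n}$, and put
$$U_{n,\varphi}=\{x\in2^\omega:\varphi(x{\restriction}d(n))=x{\restriction}I^d_n\}.$$
If $E\subseteq X$ is finite and $n$ is large enough, then the members of $E$ have distinct restrictions to $d(n)$. Hence $E\subseteq U_{n,\varphi}$ for some $\varphi$.

(1) The sets $D_x=\{(n,\varphi)\in D:x\in U_{n,\varphi}\}$, for $x\in X$, have infinite finite intersections. So they have an infinite pseudo-intersection $P\subseteq D$. Each $n$ occurs in only finitely many pairs, so the set $N$ of first coordinates of members of $P$ is infinite. For $n\in N$, choose $\varphi_n$ with $(n,\varphi_n)\in P$.

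(2) Each family $\mathcal U_k=\{U_{n,\varphi}:n\ge k\}$ is an open $\omega$-cover of $X$. Apply the $\gamma$-property, and pass to a subsequence along which the indices $n$ increase strictly.

(3) Regard $x\in X$ as the element $\langle x{\restriction}I^d_n:n<\omega\rangle$ of $\prod_n2^{I^d_n}$, and apply the definition of $\mathfrak e_{\rm ubd}$. ∎

Every set of size less than $\mathrm{add}(\mathcal N)$ is null-additive. Theorem A therefore follows from Theorem 4.1 and Proposition 4.4.

## 5. Rapid P-filters

For null-additive sets, Theorem 2.3 gives more than non-meagreness.

**Theorem 5.1.** *Suppose that $\mathfrak b>\aleph_1$ and there is an uncountable null-additive set. Then there is a rapid P-filter, and hence a non-measurable P-filter. In particular, this holds if $\mathrm{add}(\mathcal N)>\aleph_1$.*

*Proof.* Take a null-additive set $X$ of size $\aleph_1$. Then $\mathcal F_X$ is rapid by Theorem 2.3 and a P-filter by Theorem 3.2. ∎

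Theorem 3.2 also applies to the filter with which Raisonnier reproved Shelah's theorem [18] on Solovay's inaccessible.

**Corollary 5.2.** *Suppose that every $\mathbf\Sigma^1_2$ set is Lebesgue measurable and that $\aleph_1^{L[r]}=\aleph_1$ for a real $r$. Then $\mathcal F_{2^\omega\cap L[r]}$ is a $\mathbf\Sigma^1_3$ rapid P-filter.*

*Proof.* Under these hypotheses the filter is $\mathbf\Sigma^1_3$ and rapid by [15]. Also, for every real $s$, the set $\omega^\omega\cap L[r,s]$ is bounded; see [6, Section 6]. A Borel function coded by $s$ maps $2^\omega\cap L[r]$ into $L[r,s]$, so Theorem 3.2 applies. ∎

## 6. P-filters with few generators

We now show that the conclusion of Theorem 2.4 can fail. We force every non-meagre filter to contain a large family in which only small subfamilies have pseudo-intersections. A P-filter containing such a family needs many generators.

Let $\mathbb D$ be the tree version of Hechler forcing. Its conditions are the trees $T\subseteq\omega^{<\omega}$ with a stem, such that every node of $T$ extending the stem has cofinitely many immediate successors in $T$. The order is inclusion. Conditions with the same stem are compatible, so $\mathbb D$ is ccc, and it adds a dominating real.

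The next two lemmas adapt the theorem of Baumgartner and Dordal [2] on eventually narrow sequences. We include proofs because our iteration has additional iterands.

**Lemma 6.1.** *Let $\dot a$ be a $\mathbb D$-name for an infinite subset of $\omega$. There is a countable family $\mathcal C$ of infinite sets in the ground model with the following property. If $A$ is in the ground model and some condition forces $\dot a\subseteq^*A$, then $A$ almost contains a member of $\mathcal C$.*

*Proof.* Say that $s$ *favours* a statement if no condition with stem $s$ forces its negation. If a condition with stem $s$ forces the statement, then $s$ favours it. If $s^\frown n$ favours it for infinitely many $n$, then so does $s$.

Let $W_k$ be the set of those $s$ which favour $\min(\dot a\setminus k)=m$ for some $m$. For $s\in W_k$, choose one such value $m_k(s)\ge k$. Let $\mathcal C$ consist of the infinite sets among
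$$b_s=\{m_k(s):k<\omega,\ s\in W_k\},\qquad c_{s,k}=\{m_k(s^\frown n):n<\omega,\ s^\frown n\in W_k\}.$$

Suppose that $T$ has stem $s$ and forces $\dot a\setminus l\subseteq A$. Restricting $T$ to a node $t$ gives a condition with stem $t$, so
$$s\subseteq t\in T\cap W_k\ \text{ and }\ k\ge l\qquad\Longrightarrow\qquad m_k(t)\in A.\tag{$**$}$$
If $s\in W_k$ for all $k\ge l$, then $b_s$ is infinite and $b_s\subseteq^*A$.

Otherwise, fix $k\ge l$ with $s\notin W_k$. We claim that some $t\in T\setminus W_k$ extending $s$ has infinitely many immediate successors in $W_k$. If not, we could prune $T$ to a condition with stem $s$ in which no node extending $s$ belongs to $W_k$. But any extension of that condition deciding $\min(\dot a\setminus k)$ has its stem in $W_k$, a contradiction.

For such a $t$, the map $n\mapsto m_k(t^\frown n)$ is finite-to-one, because $t\notin W_k$. So $c_{t,k}$ is infinite, and $c_{t,k}\subseteq^*A$ by $(**)$. ∎

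**Definition 6.2.** Let $\mathrm{cf}(\delta)=\omega_2$. A sequence $\langle A_\alpha:\alpha<\delta\rangle$ of subsets of $\omega$ is *narrow* if, for every infinite $a\subseteq\omega$, the set $\{\alpha:a\subseteq^*A_\alpha\}$ is bounded in $\delta$.

**Lemma 6.3.** *Consider a finite support iteration $\langle\mathbb P_\xi\rangle$ in which every iterand is either $\mathbb D$ or a ccc poset of size at most $\aleph_1$. A sequence that is narrow in some intermediate model is narrow in all later ones.*

*Proof.* We use induction on the later stage $\xi$, writing $G_\xi$ for the generic filter on $\mathbb P_\xi$.

At a step by $\mathbb D$, apply Lemma 6.1. Each member of $\mathcal C$ accounts for a bounded set of indices, and the union of countably many such sets is bounded.

At a step by a poset of size at most $\aleph_1$, suppose that $\dot a$ names a counterexample. Since $\mathrm{cf}(\delta)=\omega_2$, there are a condition $q$ and an integer $k$ such that $q\Vdash\dot a\setminus k\subseteq A_\alpha$ for unboundedly many $\alpha$. The intersection of these $A_\alpha$ is infinite and belongs to the preceding model, a contradiction.

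At limits of uncountable cofinality no new reals appear.

Finally, let $\xi=\sup_n\eta_n$, with the sequence present from stage $\eta_0$ on. Suppose that $\dot a$ names a counterexample, and put
$$Z_{n,k}=\{\alpha<\delta:\text{some }p\in G_{\eta_n}\text{ forces in }\mathbb P_\xi\text{ that }\dot a\setminus k\subseteq\dot A_\alpha\}.$$
Supports are finite, so one of these sets is unbounded in $\delta$. It belongs to $V[G_{\eta_n}]$, and $\bigcap_{\alpha\in Z_{n,k}}A_\alpha$ is infinite. This contradicts the induction hypothesis. ∎

**Theorem 6.4.** *Let $\kappa>\aleph_2$ be regular. There is a ccc extension in which $\mathfrak p=\aleph_2$ and $\mathfrak b=\mathfrak d=\kappa$, and every non-meagre P-filter has character at least $\mathrm{cof}([\kappa]^\omega)$.*

*Proof.* We use a finite support iteration consisting of $\kappa$ consecutive blocks. For $\alpha\le\kappa$, let $V_\alpha$ be the model obtained from the first $\alpha$ blocks.

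Block $\alpha$ begins with $\mathbb D$. It then runs through all families $\mathcal A\in V_\alpha$ of at most $\aleph_1$ subsets of $\omega$ with infinite finite intersections, and adds an infinite pseudo-intersection to each. For this we use the usual $\sigma$-centered poset of pairs in $[\omega]^{<\omega}\times[\mathcal A]^{<\omega}$, which has size at most $\aleph_1$.

By the ccc, every set of fewer than $\kappa$ reals in $V_\kappa$ belongs to an earlier $V_\alpha$. Hence $V_\kappa$ satisfies $\mathfrak p\ge\aleph_2$ and $\mathfrak b=\mathfrak d=\kappa$.

Let $\mathcal F\in V_\kappa$ be a non-meagre filter. For $\alpha<\kappa$, let $f_\alpha$ dominate $\omega^\omega\cap V_\alpha$. By Theorem 2.1, choose $A_\alpha\in\mathcal F$ which misses $[m,f_\alpha(m)]$ for infinitely many $m$. Every infinite set in $V_\alpha$ meets almost all of these intervals. So no infinite set in $V_\alpha$ is almost contained in $A_\alpha$.

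Fix in the ground model a sequence of nice names for the $A_\alpha$. Each name involves boundedly many blocks. Hence there is a club $C\subseteq\kappa$ such that $\langle A_\alpha:\alpha<\delta\rangle\in V_\delta$ for all $\delta\in C$. For infinite $a\subseteq\omega$ in $V_\kappa$, put
$$Z(a)=\{\alpha\in C:a\subseteq^*A_\alpha\}.$$

**Claim.** $|Z(a)|\le\aleph_1$.

*Proof of claim.* Otherwise, let $\delta$ be the supremum of the first $\omega_2$ elements of $Z(a)$. Then $\delta\in C$ and $\mathrm{cf}(\delta)=\omega_2$. Every infinite subset of $\omega$ in $V_\delta$ lies in some $V_\beta$ with $\beta<\delta$, and so is not almost contained in any $A_\alpha$ with $\alpha\ge\beta$. Thus $\langle A_\alpha:\alpha<\delta\rangle$ is narrow in $V_\delta$. By Lemma 6.3 it is narrow in $V_\kappa$, contrary to the choice of $\delta$. ∎

By the claim, no $\aleph_2$ of the sets $A_\alpha$ with $\alpha\in C$ have an infinite pseudo-intersection. Taking $\mathcal F$ to be an ultrafilter, we obtain $\mathfrak p=\aleph_2$.

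Now suppose that $\mathcal F$ is a P-filter with base $\mathcal B$. Every countable subset of $C$ is contained in $Z(b)$ for some $b\in\mathcal B$. By the claim, the countable subsets of each $Z(b)$ have a cofinal family of size at most $\aleph_1$. Since $|C|=\kappa$, it follows that
$$\kappa\le\mathrm{cof}([\kappa]^\omega)\le|\mathcal B|\cdot\aleph_1 .$$
As $\kappa>\aleph_1$, we conclude that $|\mathcal B|\ge\mathrm{cof}([\kappa]^\omega)$. ∎

*Proof of Theorem B.* Assume (1). By Theorem 2.4, $\mathfrak d=\mathfrak b$, so $\mathfrak d$ is regular, and $\mathrm{cof}([\mathfrak d]^\omega)>\mathfrak d$. Thus (2) holds.

Conversely, let $\kappa$ witness (2). Then $\kappa>\aleph_\omega$, so Theorem 6.4 applies. A ccc forcing does not change $\mathrm{cof}([\kappa]^\omega)$, since each name for a countable set of ordinals is covered by a countable ground model set. In the extension, therefore, $\mathfrak p=\aleph_2$ and every non-meagre P-filter has character greater than $\kappa=\mathfrak d$. ∎

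Statement (2) is consistent relative to large cardinals. In Magidor's model [12], $\aleph_\omega$ is a strong limit and $2^{\aleph_\omega}=\aleph_{\omega+2}$. There $\kappa=\aleph_{\omega+1}$ is a witness, because $\kappa^{\aleph_0}=2^{\aleph_0}\cdot\mathrm{cof}([\kappa]^\omega)$. On the other hand, CH gives a non-meagre P-filter of character $\mathfrak d$. So, relative to those large cardinals, the existence of a non-meagre P-filter of character at most $\mathfrak d$ is independent of ZFC.

**Note 6.5.** In the model of Theorem B, $\mathcal F_X$ is a non-meagre P-filter for every $X$ of size $\aleph_1$, and its character exceeds $\mathfrak d$. So Theorem 3.2 produces filters that the constructions in Theorem 2.4 cannot. The model is not a candidate for a negative solution of the unrestricted problem. It even has P-points, as is usual when a finite support iteration adds Cohen reals cofinally.

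## 7. Some consequences

We first collect the requirements on a model with no non-meagre P-filter. The inequalities on the right below were known from [10]; the remaining requirements come from Section 4.

**Corollary 7.1.** *If every P-filter is meagre, then*
$$\aleph_1=\mathfrak p=\mathfrak t=\mathfrak e_{\rm ubd}=\mathrm{add}(\mathcal N)\qquad\text{and}\qquad\aleph_\omega<\mathfrak b=\mathfrak d<\mathrm{cof}([\mathfrak d]^\omega).$$
*Moreover, $\mathcal F_X$ is meagre for every uncountable $X$, and all null-additive sets and all $\gamma$-sets are countable.*

*Proof.* Combine Theorems 2.4 and 4.1 with Proposition 4.4. For the value of $\mathfrak t$, use Rothberger's theorem [16] that $\mathfrak p=\aleph_1$ implies $\mathfrak t=\aleph_1$. ∎

Non-meagre P-filters are hereditarily Baire [13] and countable dense homogeneous [9]. This gives a topological form of Theorem A.

**Corollary 7.2.** *Under any of the hypotheses of Theorem A, there is a filter which, as a subspace of $2^\omega$, is hereditarily Baire and countable dense homogeneous.*

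When $\mathfrak t=\aleph_1$, the construction of Franklin and Rajagopalan [7] gives a regular, separable, first countable, countably compact space that is not compact. Nyikos asked whether such a space exists in ZFC [17]. His question and that of [10] cannot have negative answers in the same model.

**Corollary 7.3.** *Either there is a non-meagre P-filter, or there is a regular, separable, first countable, countably compact, non-compact space.*

## 8. Open Questions

By Corollary 7.1, the original problem now takes the following form.

**Question 8.1.** Assume that $\mathfrak p=\aleph_1$ and $\mathfrak b=\mathfrak d<\mathrm{cof}([\mathfrak d]^\omega)$. Is there a non-meagre P-filter?

A first step would be to weaken the hypothesis on $\mathfrak p$ in Theorem A.

**Question 8.2.** Does a non-meagre P-filter exist if $\mathfrak h>\aleph_1$? Does one exist if $\mathrm{cov}(\mathcal M)>\aleph_1$?

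In Theorem 5.1, unlike in Theorem 4.1, we could not dispose of the case $\mathfrak b=\aleph_1$.

**Question 8.3.** Does the existence of an uncountable null-additive set imply the existence of a rapid P-filter?
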